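\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{kj}{Kohler-Jobin inequality}
\newtheorem*{bm}{Brenier-McCann theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title[Quantitative Faber-Krahn inequalities by mass transportation]{Sharp quantitative Faber-Krahn inequalities by mass transportation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp quantitative Faber-Krahn inequality of Brasco, De Philippis and Velichkov. It covers every open set of finite measure and every subcritical embedding $W^{1,2}_0(\Omega)\hookrightarrow L^q(\Omega)$, and it yields an explicit constant. After the usual reduction to the torsional rigidity, the only tools are the Brenier map and a Poincar\'e inequality on the unit ball.
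\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $N\ge 2$, let $B\subset\R^N$ be the open unit ball centered at the origin, and put $\omega_N=|B|$. For an open set $\Omega\subset\R^N$ with $0<|\Omega|<\infty$, consider the Poincar\'e-Sobolev constants
\[
\lambda_{2,q}(\Omega)=\inf\left\{\int_\Omega|\nabla u|^2\,dx\ :\ u\in C^\infty_c(\Omega),\ \|u\|_{L^q(\Omega)}=1\right\},\qquad 1\le q<2^*,
\]
where $2^*=2N/(N-2)$ if $N\ge3$ and $2^*=\infty$ if $N=2$. Thus $\lambda_{2,2}$ is the first eigenvalue of the Dirichlet Laplacian and $1/\lambda_{2,1}$ is the torsional rigidity. The scale invariant quantity $|\Omega|^{\frac2N+\frac2q-1}\lambda_{2,q}(\Omega)$ is smallest for balls. This is the \emph{Faber-Krahn inequality}, called the \emph{Saint-Venant inequality} when $q=1$.

The stability problem asks how far from a ball an almost optimal set can be. The distance is measured by the \emph{Fraenkel asymmetry}
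\[
\A(\Omega)=\inf\left\{\frac{|\Omega\Delta B'|}{|\Omega|}\ :\ B'\text{ is a ball with }|B'|=|\Omega|\right\}.
\]
The first results, by Melas \cite{Me} and by Hansen and Nadirashvili \cite{HN}, concerned convex sets and simply connected planar sets. Bhattacharya and Weitsman \cite{BW} and Nadirashvili \cite{Na} conjectured that the deficit in the Faber-Krahn inequality always controls $\A(\Omega)^2$. Nearly spherical ellipsoids show that no smaller power is possible. Estimates with the powers $3$ and $4$ were obtained by symmetrization in \cite{Bh,FMP09,BD}.

The conjecture was proved by Brasco, De Philippis and Velichkov \cite{BDV}. They reduce it to the case $q=1$ and then argue by contradiction, combining the selection principle of Cicalese and Leonardi \cite{CL}, the free boundary regularity theory of Alt and Caffarelli \cite{AC}, and a second order expansion around the ball.

Recently Guerra, Machado and Ramos \cite{GMR} found a more direct proof, with a computable constant. They differentiate the asymmetry of the level sets of the torsion function, and estimate the derivative by the strong quantitative isoperimetric inequality of Fusco and Julin \cite{FJ}, in an effective form based on \cite{HL}. Their method has been carried over to fractional problems in \cite{GNR,WL}. Both \cite{BDV} and \cite{GMR} treat bounded sets first, and reach general sets through a truncation argument which needs a non-sharp stability estimate as an input.

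\subsection{The result of this paper}
We give a different and much shorter proof of the theorem of \cite{BDV}. Set
\begin{equation}\label{eq:constants}
\vartheta=\frac{\frac2N+\frac2q-1}{\frac2N+1}\in(0,1],\qquad \kappa_N=\frac{1}{3000\,N^8\,16^N}.
\end{equation}

\begin{main}
Let $1\le q<2^*$. Every open set $\Omega\subset\R^N$ with $0<|\Omega|<\infty$ satisfies
\begin{equation}\label{eq:main}
|\Omega|^{\frac2N+\frac2q-1}\,\lambda_{2,q}(\Omega)-|B|^{\frac2N+\frac2q-1}\,\lambda_{2,q}(B)\ge\sigma_{2,q}\,\A(\Omega)^2,
\end{equation}
with $\sigma_{2,q}=\kappa_N\,\vartheta\,|B|^{\frac2N+\frac2q-1}\,\lambda_{2,q}(B)$.
\end{main}

Apart from textbook analysis, we quote two classical results. One is the Kohler-Jobin inequality, used as in \cite{BDV,GMR} to pass from $q=1$ to $q>1$. The other is the Brenier-McCann theorem. Neither is a stability statement. We need no quantitative isoperimetric inequality, no level sets, no regularity theory and no preliminary non-sharp estimate. We have made no effort to optimize $\kappa_N$.

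\subsection{Strategy of the proof}
Let $|\Omega|=|B|$. As recalled in Section \ref{sec:reduction}, it is enough to bound from below
\begin{equation}\label{eq:delta}
\delta(u)=\int_B|y|^2\,dy-2N\int_\Omega u\,dx+\int_\Omega|\nabla u|^2\,dx,\qquad 0\le u\in C^\infty_c(\Omega),
\end{equation}
by a multiple of $\A(\Omega)^2$. For this outline, suppose that $\Omega$ is bounded and has barycenter at the origin, and let $T$ be the Brenier map from $\Omega$ to $B$. Since $T$ is the gradient of a convex function and preserves volume, $\dive T\ge N$. An integration by parts gives
\[
\int_\Omega|\nabla u+T|^2\,dx\le\delta(u),
\]
which already proves the Saint-Venant inequality. Since $\dive(x-T)\le0$, a second integration by parts gives
\begin{equation}\label{eq:outline}
\int_\Omega T\cdot(x-T)\,dx\le\int_\Omega(\nabla u+T)\cdot(x-T)\,dx\le\sqrt{\delta(u)}\,\|x-T\|_{L^2(\Omega)}.
\end{equation}
The main observation is that the left-hand side can be read on the ball. In terms of $S=T^{-1}$, it equals
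\[
\int_By\cdot(S-y)\,dy=\frac12\int_B(1-|y|^2)\,(\dive S-N)\,dy.
\]
Now $\dive S-N$ is the gap in the arithmetic-geometric mean inequality for the eigenvalues of $DS$, so it controls $DS-I$. A weighted Poincar\'e inequality on $B$ then shows that the left-hand side of \eqref{eq:outline} dominates a multiple of $\|x-T\|_{L^2(\Omega)}^2$. Hence both quantities are at most $C\,\delta(u)$, and the same follows for
\[
\int_\Omega|x|^2\,dx-\int_B|y|^2\,dy=\|x-T\|_{L^2(\Omega)}^2+2\int_\Omega T\cdot(x-T)\,dx.
\]
This excess of moment of inertia is at least a multiple of $\A(\Omega)^2$.

So far $C$ depends on the diameter of $\Omega$. To remove this dependence we replace $x$ by $P(x)$, where $P$ is a fixed diffeomorphism of $\R^N$ onto a cube, equal to the identity on a large ball and with $\dive P\le N$. Points outside that ball produce an error, but they are displaced so far that the error is absorbed.

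Several of these ideas come from earlier work. The transport proof of the Saint-Venant inequality is the argument of Cordero-Erausquin, Nazaret and Villani \cite{CNV}, in a limiting case of the Gagliardo-Nirenberg inequalities treated there (see also \cite{MV}). Figalli, Maggi and Pratelli \cite{FMP10} obtained sharp isoperimetric stability from the arithmetic-geometric mean gap and a Poincar\'e-type inequality. They must establish the latter on a subset of the unknown set, whereas \eqref{eq:outline} lets us work on the ball. Proposition \ref{prop:ball} below is an analogue for the ball of the remainder estimates for Talagrand's inequality in \cite{BK,CE,FIL}, and it is proved along the same lines. Finally, \eqref{eq:outline} is a counterpart of the HWI inequality of Otto and Villani \cite{OV}, which is used in \cite{BGRS,FIL} to bound the deficit in the Gaussian logarithmic Sobolev inequality. To our knowledge, these ideas have not previously been applied to the stability of the Faber-Krahn inequality.

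\section{First step: reduction to the torsional rigidity}\label{sec:reduction}

Write $\tau(\Omega)=1/\lambda_{2,1}(\Omega)$ for the torsional rigidity. Optimizing over the multiples of a given function, we find
\begin{equation}\label{eq:torsion}
N^2\,\tau(\Omega)=\sup\left\{2N\int_\Omega u\,dx-\int_\Omega|\nabla u|^2\,dx\ :\ 0\le u\in C^\infty_c(\Omega)\right\}.
\end{equation}
The sign condition is harmless, since $u$ can be replaced by mollifications of $|u|$. On the ball, the maximizer in $W^{1,2}_0(B)$ is $(1-|y|^2)/2$, so that
\begin{equation}\label{eq:torsionball}
N^2\,\tau(B)=\int_B|y|^2\,dy=\frac{N\,\omega_N}{N+2}.
\end{equation}
We use the following result from \cite{KJ78,KJ82}. In this generality it is \cite[Theorem 1.1]{Br} with $p=2$.

\begin{kj}
Let $1<q<2^*$ and let $\vartheta$ be as in \eqref{eq:constants}. For every open set $\Omega\subset\R^N$ with $0<|\Omega|<\infty$,
\begin{equation}\label{eq:kj}
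\lambda_{2,q}(\Omega)\,\tau(\Omega)^\vartheta\ge\lambda_{2,q}(B)\,\tau(B)^\vartheta.
\end{equation}
\end{kj}

For $q=1$ we have $\vartheta=1$, and \eqref{eq:kj} is an identity. The next reduction is due to \cite{BDV}.

\begin{prop}\label{prop:reduction}
The Main Theorem holds if
\begin{equation}\label{eq:sv}
\frac{\tau(\Omega)}{\tau(B)}\le1-\kappa_N\,\A(\Omega)^2\qquad\text{for every open set $\Omega$ with }|\Omega|=|B|.
\end{equation}
\end{prop}

\begin{proof}
Both sides of \eqref{eq:main} are scale invariant, so we may take $|\Omega|=|B|$. By \eqref{eq:kj}, \eqref{eq:sv} and the convexity of $s\mapsto(1-s)^{-\vartheta}$ on $[0,1)$,
\[
\frac{\lambda_{2,q}(\Omega)}{\lambda_{2,q}(B)}\ge\big(1-\kappa_N\,\A(\Omega)^2\big)^{-\vartheta}\ge1+\vartheta\,\kappa_N\,\A(\Omega)^2.\qedhere
\]
\end{proof}

\section{Second step: an estimate for convex functions on the ball}\label{sec:ball}

Let $\psi:\R^N\to\R$ be convex and Lipschitz. Its distributional Hessian is a Radon measure with values in the positive semidefinite matrices. We denote by $D^2\psi$ the density of the absolutely continuous part, which agrees almost everywhere with the Alexandrov Hessian \cite[Chapter 6]{EG}. The standard mollifications $\psi_\eps$ are smooth and convex, and by Lebesgue's differentiation theorem for measures
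\begin{equation}\label{eq:mollify}
|\nabla\psi_\eps|\le\mathrm{Lip}(\psi),\qquad\nabla\psi_\eps\to\nabla\psi\ \text{ a.e.},\qquad D^2\psi_\eps\to D^2\psi\ \text{ a.e.}
\end{equation}
For the rest of the paper we fix the dimensional constants
\[
K=2^{N-2}N,\qquad R=16\,(N+1)\,K+1,\qquad L=\sqrt N\,(R+1),\qquad C_N=16\,K\,(L+3).
\]
The purpose of this section is to prove the following estimate.

\begin{prop}\label{prop:ball}
Let $\psi:\R^N\to\R$ be convex and Lipschitz. Assume that $\int_B\nabla\psi\,dy=0$, that $|\nabla\psi|\le L$ a.e.\ in $B$, and that
\[
\det D^2\psi\ge1\qquad\text{a.e.\ in }B\cap\{|\nabla\psi|\le R\}.
\]
Then
\[
\int_B|\nabla\psi-y|^2\,dy\le C_N\int_By\cdot(\nabla\psi-y)\,dy.
\]
\end{prop}

The proof rests on two lemmas involving the convex increasing function
\[
\Phi(t)=t-\log(1+t)=\int_0^t\frac{s}{1+s}\,ds,\qquad t\ge0,
\]
which satisfies
\begin{equation}\label{eq:Phi}
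\frac{t^2}{2\,(1+t)}\le\Phi(t)\le\min\left\{t,\frac{t^2}{2}\right\}.
\end{equation}
We write $\|M\|$ for the operator norm of a matrix $M$. The first lemma is the familiar quantitative form of the arithmetic-geometric mean inequality.

\begin{lemma}\label{lem:matrix}
For a symmetric positive semidefinite $N\times N$ matrix $M$, let
\[
G(M)=\Phi(\|M-I\|)-\tr(M-I).
\]
Then $G(M)\le N+1$. If $\det M\ge1$, then $G(M)\le0$.
\end{lemma}

\begin{proof}
The first claim follows from $\Phi(\|M-I\|)\le\|M-I\|\le\tr M+1$. For the second, note that $\mu-1-\log\mu\ge\Phi(|\mu-1|)$ for every $\mu>0$. This is an equality if $\mu\ge1$, while for $\mu=1-t<1$ it follows from $-t-\log(1-t)\ge t^2/2$. If $\mu_1,\dots,\mu_N$ are the eigenvalues of $M$ and $\det M\ge1$, we get
\[
\tr(M-I)\ge\sum_{i=1}^N(\mu_i-1-\log\mu_i)\ge\max_i\Phi(|\mu_i-1|)=\Phi(\|M-I\|).\qedhere
\]
\end{proof}

The second lemma is a Poincar\'e inequality with a weight vanishing on $\partial B$. Inequalities of this kind are well known, see for instance \cite{BS}. On the ball, the classical argument of integrating along segments produces the weight we need.

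\begin{lemma}\label{lem:poincare}
Let $f\in C^1(\overline B;\R^N)$ and let $\bar f$ be its mean value on $B$. Then
\[
\int_B\Phi\left(\frac{|f-\bar f|}{2}\right)dy\le K\int_B(1-|y|^2)\,\Phi(\|Df\|)\,dy.
\]
\end{lemma}

\begin{proof}
Put $g=\Phi(\|Df\|)$. For $y,z\in B$ we have
\[
\frac{|f(y)-f(z)|}{2}\le\frac{|y-z|}{2}\int_0^1\|Df(z+t(y-z))\|\,dt.
\]
Since $|y-z|/2\le1$ and $\Phi$ is convex and increasing with $\Phi(0)=0$, it follows that
\[
\Phi\left(\frac{|f(y)-f(z)|}{2}\right)\le\frac{|y-z|}{2}\int_0^1g(z+t(y-z))\,dt.
\]
Averaging in $z$, applying Jensen's inequality and integrating in $y$, we obtain
\begin{equation}\label{eq:segments}
\int_B\Phi\left(\frac{|f-\bar f|}{2}\right)dy\le\frac{1}{2\,\omega_N}\int_B\int_B\int_0^1g(z+t(y-z))\,|y-z|\,dt\,dy\,dz.
\end{equation}
For fixed $t$, the substitution $x=z+t(y-z)$, $v=y-z$ preserves the measure. Write $v=r\theta$ with $\theta\in\mathbb S^{N-1}$, and set $a=(1-t)\,r$ and $b=t\,r$. Then $y=x+a\theta$, $z=x-b\theta$ and $da\,db=r\,dr\,dt$. The triple integral in \eqref{eq:segments} therefore equals
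\[
\int_Bg(x)\int_{\mathbb S^{N-1}}\int_0^{a_0}\int_0^{b_0}(a+b)^{N-1}\,db\,da\,d\theta\,dx,
\]
where $a_0>0$ and $-b_0<0$ are the roots of the equation $|x+s\theta|^2=1$ in the unknown $s$. They satisfy $a_0+b_0\le2$ and $a_0\,b_0=1-|x|^2$. Hence the triple integral is at most $2^{N-1}N\,\omega_N\int_B(1-|x|^2)\,g(x)\,dx$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
Let $f(y)=\nabla\psi(y)-y$, which has mean zero on $B$, and let $f_\eps(y)=\nabla\psi_\eps(y)-y$. We have $\Phi(\|Df_\eps\|)=\dive f_\eps+G(D^2\psi_\eps)$. Lemma \ref{lem:poincare} and an integration by parts give
\[
\int_B\Phi\left(\frac{|f_\eps-\bar f_\eps|}{2}\right)dy\le2K\int_By\cdot f_\eps\,dy+K\int_B(1-|y|^2)\,G(D^2\psi_\eps)\,dy.
\]
We let $\eps\to0$ using \eqref{eq:mollify}. The first two integrals converge by dominated convergence. Since $G$ is continuous and bounded above, Fatou's lemma bounds the upper limit of the last one by $\int_B(1-|y|^2)\,G(D^2\psi)\,dy$. By Lemma \ref{lem:matrix}, this is at most $(N+1)\,|Z|$, where $Z=B\cap\{|\nabla\psi|>R\}$. Thus
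\begin{equation}\label{eq:absorb}
\int_B\Phi\left(\frac{|f|}{2}\right)dy\le2K\int_By\cdot f\,dy+(N+1)\,K\,|Z|.
\end{equation}
On $Z$ we have $|f|/2\ge(R-1)/2=8\,(N+1)\,K$. Since $\Phi(t)\ge t/4$ for $t\ge1$, this gives $\Phi(|f|/2)\ge2\,(N+1)\,K$ on $Z$. The last term of \eqref{eq:absorb} is therefore at most half of the left-hand side, and
\[
\int_B\Phi\left(\frac{|f|}{2}\right)dy\le4K\int_By\cdot f\,dy.
\]
Finally, $|f|\le L+1$ and \eqref{eq:Phi} give $|f|^2\le4\,(L+3)\,\Phi(|f|/2)$ a.e.\ in $B$. This completes the proof.
\end{proof}

\section{Third step: transporting an open set onto the ball}\label{sec:transport}

We start by compressing $\R^N$ into a cube. Let $p:\R\to\R$ be the odd function with $p(t)=t$ for $0\le t\le R$ and $p(t)=R+\tanh(t-R)$ for $t\ge R$. It is of class $C^1$, with $0<p'\le1$. The map
\[
P(x)=\big(p(x_1),\dots,p(x_N)\big)
\]
is a $C^1$ diffeomorphism of $\R^N$ onto $(-R-1,R+1)^N$. The matrix $DP$ is diagonal and positive definite, and
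\begin{equation}\label{eq:P}
\dive P\le N,\qquad|P|\le L,\qquad P(x)=x\ \text{ if }|x|\le R,\qquad|P(x)|>R\ \text{ if }|x|>R.
\end{equation}
We say that a set $\Omega$ with $0<|\Omega|<\infty$ is \emph{centered} if $\int_\Omega P\,dx=0$. Every such set has a centered translate. Indeed, for each $i$ the function $s\mapsto\int_\Omega p(x_i-s)\,dx$ is continuous and has limits of opposite signs at $\pm\infty$, so it vanishes somewhere.

\begin{prop}\label{prop:map}
Let $\Omega\subset\R^N$ be a centered open set with $|\Omega|=|B|$. There is a measurable map $T:\Omega\to B$ such that
\begin{enumerate}
\item[(i)] $\displaystyle\int_\Omega|T|^2\,dx=\int_B|y|^2\,dy$;
\item[(ii)] $\displaystyle-\int_\Omega\nabla u\cdot T\,dx\ge N\int_\Omega u\,dx$ for every nonnegative $u\in C^\infty_c(\Omega)$;
\item[(iii)] $\displaystyle\int_\Omega|P-T|^2\,dx\le C_N\int_\Omega T\cdot(P-T)\,dx$.
\end{enumerate}
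\end{prop}

The map is provided by the following result of \cite{Bre,Mc}, see \cite[Theorems 2.12 and 4.8]{Vi}.

\begin{bm}
Let $\rho\ge0$ be a Borel function on $\R^N$ which vanishes outside a bounded set and has integral $|B|$. There are convex Lipschitz functions $\varphi,\psi:\R^N\to\R$ such that $\nabla\varphi$ pushes $\rho\,dz$ forward to $1_B\,dy$, $\nabla\psi$ pushes $1_B\,dy$ forward to $\rho\,dz$, and
\begin{align}
\nabla\psi(\nabla\varphi(z))=z\quad\text{and}\quad\det D^2\varphi(z)=\rho(z)&\qquad\text{for $\rho\,dz$-a.e.\ }z,\label{eq:ma1}\\
\rho(\nabla\psi(y))\,\det D^2\psi(y)=1&\qquad\text{for a.e.\ }y\in B.\label{eq:ma2}
\end{align}
\end{bm}

The potentials can be taken globally Lipschitz because both measures have bounded support: it suffices to replace each of them by the supremum of its affine minorants with slope in a large ball.

\begin{proof}[Proof of Proposition \ref{prop:map}]
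Let $\rho\,dz$ be the image of $1_\Omega\,dx$ under $P$. Explicitly, $\rho=0$ outside $P(\Omega)$ and
\begin{equation}\label{eq:rho}
\rho(P(x))\,\det DP(x)=1,\qquad x\in\Omega.
\end{equation}
Take $\varphi$ and $\psi$ from the Brenier-McCann theorem and define $T=\nabla\varphi\circ P$ a.e.\ in $\Omega$. Then $T$ pushes $1_\Omega\,dx$ forward to $1_B\,dy$, which gives (i).

To prove (ii), consider the $C^1$ maps $T_\eps=\nabla\varphi_\eps\circ P$. The matrix $DT_\eps=D^2\varphi_\eps(P)\,DP$ is similar to $(DP)^{1/2}\,D^2\varphi_\eps(P)\,(DP)^{1/2}$, so its eigenvalues are nonnegative. For $0\le u\in C^\infty_c(\Omega)$, the arithmetic-geometric mean inequality gives
\[
-\int_\Omega\nabla u\cdot T_\eps\,dx=\int_\Omega u\,\dive T_\eps\,dx\ge N\int_\Omega u\,\big(\det D^2\varphi_\eps(P)\,\det DP\big)^{1/N}\,dx.
\]
Preimages of null sets under $P$ are null. Hence, by \eqref{eq:mollify}, $T_\eps\to T$ boundedly and a.e.\ in $\Omega$. By \eqref{eq:mollify}, \eqref{eq:ma1} and \eqref{eq:rho}, the product of the two determinants tends to $1$ a.e.\ in $\Omega$. Fatou's lemma yields (ii).

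To prove (iii), we check that $\psi$ satisfies the assumptions of Proposition \ref{prop:ball}. Since $\nabla\psi$ pushes $1_B\,dy$ forward to $\rho\,dz$, we have $|\nabla\psi|\le L$ a.e.\ in $B$ and
\[
\int_B\nabla\psi\,dy=\int_{\R^N}z\,\rho(z)\,dz=\int_\Omega P\,dx=0.
\]
By \eqref{eq:P} and \eqref{eq:rho}, $\rho=1_\Omega\le1$ on $\{|z|\le R\}$. Thus \eqref{eq:ma2} gives $\det D^2\psi\ge1$ a.e.\ in $B\cap\{|\nabla\psi|\le R\}$, and Proposition \ref{prop:ball} applies. Since $\nabla\psi(T(x))=P(x)$ for a.e.\ $x\in\Omega$, the change of variables $y=T(x)$ turns its conclusion into (iii).
\end{proof}

\section{Final step: proof of the Main Theorem}\label{sec:final}

It remains to compare the asymmetry with a moment of inertia.

\begin{lemma}\label{lem:moment}
If $|\Omega|=|B|$, then
\[
\int_\Omega|P|^2\,dx-\int_B|y|^2\,dy\ge\frac{\omega_N}{4N}\,\A(\Omega)^2.
\]
\end{lemma}

\begin{proof}
Let $m=|B\setminus\Omega|=|\Omega\setminus B|$, so that $2m\ge\omega_N\,\A(\Omega)$. By \eqref{eq:P}, the left-hand side equals
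\begin{equation}\label{eq:split}
\int_{\Omega\setminus B}(|P|^2-1)\,dx+\int_{B\setminus\Omega}(1-|x|^2)\,dx,
\end{equation}
and the first integral is nonnegative. For $t\ge0$, the set $\{x\in B:1-|x|^2\le t\}$ has measure $\omega_N\big(1-(1-t)_+^{N/2}\big)\le N\omega_N\,t/2$. Hence the second integral is at least
\[
\int_0^\infty\left(m-\frac{N\omega_N\,t}{2}\right)_+dt=\frac{m^2}{N\omega_N}\ge\frac{\omega_N}{4N}\,\A(\Omega)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Proposition \ref{prop:reduction}, we only have to prove \eqref{eq:sv}. Let $\Omega$ be open with $|\Omega|=|B|$. After a translation we may assume that it is centered. Let $T$ be given by Proposition \ref{prop:map}, and set
\[
W=\|P-T\|_{L^2(\Omega)},\qquad J=\int_\Omega T\cdot(P-T)\,dx.
\]
Fix a nonnegative $u\in C^\infty_c(\Omega)$ and let $\delta(u)$ be as in \eqref{eq:delta}. Properties (i) and (ii) give
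\[
\int_\Omega|\nabla u+T|^2\,dx=\int_B|y|^2\,dy+2\int_\Omega\nabla u\cdot T\,dx+\int_\Omega|\nabla u|^2\,dx\le\delta(u).
\]
Property (ii) and $\dive P\le N$ give
\[
\int_\Omega\nabla u\cdot(P-T)\,dx\ge\int_\Omega u\,(N-\dive P)\,dx\ge0.
\]
Consequently
\[
J\le\int_\Omega(\nabla u+T)\cdot(P-T)\,dx\le\sqrt{\delta(u)}\;W.
\]
Property (iii) says that $W^2\le C_N\,J$. It follows that $W\le C_N\sqrt{\delta(u)}$, and then that $J\le C_N\,\delta(u)$. By Lemma \ref{lem:moment} and property (i),
\begin{equation}\label{eq:last}
\frac{\omega_N}{4N}\,\A(\Omega)^2\le\int_\Omega\big(|P|^2-|T|^2\big)\,dx=W^2+2J\le(C_N+1)^2\,\delta(u).
\end{equation}
By \eqref{eq:torsion} and \eqref{eq:torsionball}, the infimum of $\delta(u)$ over all admissible $u$ is
\[
N^2\big(\tau(B)-\tau(\Omega)\big)=\frac{N\,\omega_N}{N+2}\left(1-\frac{\tau(\Omega)}{\tau(B)}\right).
\]
Taking the infimum in \eqref{eq:last}, we conclude that
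\[
1-\frac{\tau(\Omega)}{\tau(B)}\ge\frac{\A(\Omega)^2}{4N\,(C_N+1)^2}.
\]
Since $N\ge2$ and $K\ge2$, we have $L+3\le26\,N^{3/2}K$, and so $C_N+1\le27\cdot4^N N^{7/2}$. Therefore $4N\,(C_N+1)^2\le1/\kappa_N$, which proves \eqref{eq:sv}.
\end{proof}

\begin{remark}
Keeping both terms in \eqref{eq:split} gives slightly more. For every centered open set with $|\Omega|=|B|$,
\[
\int_{\Omega\Delta B}\min\big\{\big||x|^2-1\big|,\,1\big\}\,dx\le(C_N+1)^2\,N^2\,\big(\tau(B)-\tau(\Omega)\big).
\]
The left-hand side is a truncated variant of the smooth asymmetry that is used in \cite{BDV} for bounded sets.
\end{remark}

\end{document}
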